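\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}

\newcommand{\p}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\tmu}{\widetilde{\mu}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\di}{\operatorname{div}}

\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{assumption}[definition]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title{On the Anisotropic Cahn-Hilliard Model for Solid-State Dewetting with Degenerate Mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct global weak solutions of the anisotropic Cahn-Hilliard equation with degenerate mobility and a wetting boundary condition in bounded Lipschitz domains in two and three dimensions. All initial data of finite energy with values in $[-1,1]$ and all mobilities $(1-\p^2)^n$ with $1\le n<\frac52$ are admitted. The anisotropy only has to be convex and may be crystalline. For smooth elliptic anisotropies, smooth or obstacle potentials and $n\le2$, the mobility may also depend on the direction of $\nabla\p$. This gives existence for the dewetting model of Garcke, Knopf, N\"urnberg and Zhao without any regularization. The proof rests on an estimate of entropy type which holds at fixed time and whose weight is adapted to the distance from the boundary.
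\end{abstract}

\noindent{\bf Key words:} Cahn-Hilliard equation, degenerate mobility, anisotropy, crystalline surface energy, contact angle, solid-state dewetting

\noindent{\bf AMS-Classification:} Primary: 35K65; Secondary: 35K35, 35K61, 35D30, 74K35, 74N20

\section{Introduction}

A thin solid film on a substrate tends to break up into islands long before it melts. In the sharp interface description of this solid-state dewetting, the surface of the film moves by anisotropic surface diffusion and meets the substrate according to Young's law. Since holes open and ridges pinch off, phase field descriptions are widely used. They confine diffusion to the interface by means of a mobility which vanishes in the pure phases.

Anisotropic Cahn-Hilliard equations of this kind go back to Taylor and Cahn \cite{TC94}. Formal asymptotics leads to surface diffusion for the mobility $1-\p^2$ with the obstacle potential \cite{CEN96}. For the quartic potential the stronger degeneracy $(1-\p^2)^2$ is used, cf.\ \cite{LMS16}. Models with a substrate were proposed in \cite{JBTS12,DMW17} and, for general anisotropies in two and three dimensions, by Garcke, Knopf, N\"urnberg and Zhao \cite{GKNZ23}. With the physical constants normalized, the model in \cite{GKNZ23} is
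\begin{subequations}\label{system}
\begin{alignat}{2}
 \partial_t\p&=-\di\bJ,\qquad \bJ=-m(\p)\beta(\nabla\p)\nabla\mu &\qquad&\text{in } Q_T,\\
 \mu&=-\di\xi+\Psi'(\p),\qquad \xi\in\partial A(\nabla\p) &&\text{in } Q_T,\\
 \bJ\cdot\bn&=0,\qquad \xi\cdot\bn+\sigma'(x,\p)=0 &&\text{on } S_T,\label{bc}\\
 \p|_{t=0}&=\p_0&&\text{in }\Omega.
\end{alignat}
\end{subequations}
Here $\Omega\subset\R^d$, $d=2,3$, is a bounded domain with outer normal $\bn$, $Q_T=\Omega\times(0,T)$ and $S_T=\partial\Omega\times(0,T)$. Moreover $A=\frac12\gamma^2$ for a convex, positively one-homogeneous surface energy density $\gamma$, and $\partial A$ is the subdifferential. The factor $\beta$ is homogeneous of degree zero in \cite{GKNZ23} and describes how the mobility depends on the orientation of the interface. The wall energy $\sigma$ is supported on the substrate, which typically is one face of a box, and $\sigma'$ is its derivative with respect to $\p$. The system dissipates the energy
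\begin{equation}\label{energy}
 E(\p)=\int_\Omega\big(A(\nabla\p)+\Psi(\p)\big)\,dx+\int_{\partial\Omega}\sigma(x,\p)\,dS .
\end{equation}

For the isotropic equation with $\partial_\bn\p=0$, weak solutions with degenerate mobility were obtained by Elliott and Garcke \cite{EG96} and Gr\"un \cite{Gru95}; see \cite{CGR26} for recent work on singular gradient coefficients. For \eqref{system}, existence is proved in \cite{GKNZ23} after $m$ has been replaced by a strictly positive function and $\beta$ by a continuous one, see also \cite{GKW23}. In the degenerate case Dziwnik \cite{Dzi19} treated a particular anisotropy in two dimensions. The closest result is due to Garcke, Knopf and Signori \cite{GKS25}, see also \cite{EP25}. They prove existence on the flat torus for $A\in C^{1,1}$ with strongly monotone gradient, constant $\beta$ and data of finite entropy, and they point out that periodicity is crucial for their proof. To our knowledge, existence for the degenerate problem \eqref{system} with a general anisotropy has remained open, even in a smooth domain and for $\sigma=0$.

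The existence theory in \cite{EG96,GKS25} is built on an entropy estimate, in which $\int\nabla\mu\cdot\nabla\p$ is integrated by parts. Under \eqref{bc} this leaves the boundary integral of $\mu\,\partial_\bn\p$, which has no sign and is of higher order. If $\beta$ is not constant, the estimate breaks down in the interior too.

In Theorem \ref{main} we prove existence for \eqref{system} in arbitrary bounded Lipschitz domains for $m(s)=(1-s^2)^n$, $1\le n<\frac52$. For constant $\beta$ every convex anisotropy is allowed. For smooth elliptic anisotropies both models of \cite{GKNZ23} are covered with their discontinuous $\beta$. The data may contain pure phases, which finite entropy forbids when $n\geq2$. We do not treat $n\ge\frac52$, which \cite{GKS25} allows on the torus, and we make no claim about uniqueness.

Our starting point is the work of Abels, Depner and Garcke \cite{ADG13} on two-phase flow. They enforce $|\p|<1$ by a vanishing logarithmic potential. Refining \cite{EG96}, they then choose the entropy in such a way that $\nabla\mu$ gets multiplied by the very vector field whose divergence occurs in $\mu$. This produces a square, and the logarithmic term has a favourable sign. We use the same kind of approximation and multiply $\nabla\mu$ by $g(\p)\xi$. No entropy belongs to this field, but the product can be bounded by the energy dissipation at each fixed time. We are therefore free to take a different weight $g$ on each ball of a Whitney covering. In this way we control $\p$ where $1-\p^2$ is smaller than a power of the distance to $\partial\Omega$. On the remaining set we bound $\di\xi$ in $L^{12/11}$ up to the boundary, and the two bounds close each other. No second derivatives of $\p$ are needed at $\partial\Omega$.

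Several ingredients have predecessors. Weighted estimates of entropy type for thin films in several dimensions are due to Dal Passo, Garcke and Gr\"un \cite{DGG98}. Bounds for lower derivatives in terms of the degenerate dissipation are due to Bernis \cite{Ber96} and Gr\"un \cite{Gru01}. Our computation for $\xi$ is a flat version of the Finsler Bochner formula, cf.\ \cite{OS14}.

Section 2 collects notation and some standard tools. In Section 3 we define weak solutions and state the theorem. Subsection 3.2 contains the approximation and the uniform estimates, and Subsection 3.3 the passage to the limit. For discontinuous $\beta$ we also have to show that no flux survives on $\{\nabla\p=0\}$, which is done in Subsection 3.4.

\section{Preliminaries and Notation}

Throughout, $d\in\{2,3\}$ and $\Omega\subset\R^d$ is a bounded Lipschitz domain. We write $\fint$ for mean values and $2B$ for the ball concentric to $B$ with twice the radius. Measures are omitted from integrals. The space $BC_w([0,T];X)$ consists of the bounded, weakly continuous functions with values in $X$. We set
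\[
 m_0(s)=1-s^2,\qquad G(s)=\tfrac12\big((1+s)\ln(1+s)+(1-s)\ln(1-s)\big).
\]
Then $G\geq 0$, $G''=1/m_0$, the product $m_0G'$ is bounded, and
\begin{equation}\label{Gslope}
 |G(r)-G(s)|\le C(1+|G'(s)|)\,|r-s|\qquad\text{for }|s|<1,\ |r|\le1 .
\end{equation}
By convexity it suffices to check \eqref{Gslope} for $r=\pm1$.

We often use the following fact. If $u_k\rightharpoonup u$ in $L^p$, $1\le p<\infty$, and if $v_k\to v$ a.e.\ with $v_k$ uniformly bounded, then $u_kv_k\rightharpoonup uv$ in $L^p$.

\medskip\noindent{\bf Anisotropies:}
An \emph{anisotropy} is a convex, positively two-homogeneous function $A\colon\R^d\to\R$ with $A(p)>0$ for $p\ne0$. Every $\xi\in\partial A(p)$ satisfies
\begin{equation}\label{structure}
 \xi\cdot p=2A(p)\ge c|p|^2,\qquad|\xi|\le C|p| .
\end{equation}
We call $A$ \emph{elliptic} if it is $C^2$ with positive definite Hessian on $\R^d\setminus\{0\}$. In that case $A'$ is Lipschitz continuous and strongly monotone, and $A''(p)p=A'(p)$. The method of difference quotients then shows that $\p\in H^1(\Omega)$ and $\di A'(\nabla\p)\in L^2(\Omega)$ imply $\p\in H^2_{\rm loc}(\Omega)$, with the corresponding estimate.

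For every anisotropy $A$ there are elliptic anisotropies $A_\e$ with $|A_\e(p)-A(p)|\le C\e|p|^2$ which satisfy \eqref{structure} uniformly in $\e\in(0,1)$. To obtain them, average $A(Rp)$ with a smooth kernel over rotations $R$ in an $\e$-neighbourhood of the identity and add $\e|p|^2$. If $A$ is elliptic, we take $A_\e=A$.

\medskip\noindent{\bf Lipschitz domains:}
Let $\varrho(x)=\operatorname{dist}(x,\partial\Omega)$. Since $|\{\varrho<s\}|\le Cs$, we have $\varrho^{-k}\in L^1(\Omega)$ for $k<1$. We fix a Whitney covering of $\Omega$. It consists of balls $B=B_r(x)$ with $r=\varrho(x)/4$ such that the balls $2B$ have bounded overlap. A \emph{cut-off function for $B$} is a $\zeta\in C_0^\infty(2B)$ with $0\le\zeta\le1$, $\zeta=1$ on $B$ and $r|\nabla\zeta|+r^2|D^2\zeta|\le C$. We also need the trace inequalities
\begin{equation}\label{trace}
 \|u\|_{L^1(\partial\Omega)}\le C\|u\|_{W^{1,1}(\Omega)},\qquad
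 \|u\|_{L^2(\partial\Omega)}^2\le C\|u\|_{L^2(\Omega)}\|u\|_{H^1(\Omega)} .
\end{equation}
By \cite{Sim87} and \eqref{trace}, bounded sets of $L^\infty(0,T;H^1(\Omega))\cap H^1(0,T;H^1(\Omega)')$ are relatively compact in $C([0,T];L^2(\Omega))$, and their traces are relatively compact in $C([0,T];L^2(\partial\Omega))$.

\begin{lemma}\label{poincare}
 Let $B$ be a ball of radius $r$, $y\in H^1(B)$, $F\subset B$ measurable and $\vartheta=|F|/|B|$.
 \begin{enumerate}
 \item[(i)] If $y=0$ on $F$, then $\vartheta^{1/3}\big(\fint_B|y|^6\big)^{1/3}\le Cr^2\fint_B|\nabla y|^2$.
 \item[(ii)] If $\vartheta\le\frac12$, then $\int_F|y|^2\le C\vartheta^{2/3}r^2\int_B|\nabla y|^2+C\int_{B\setminus F}|y|^2$.
 \end{enumerate}
\end{lemma}
\begin{proof}
Let $\bar y=\fint_By$. As $d\le3$, we have $(\fint_B|y-\bar y|^6)^{1/3}\le Cr^2\fint_B|\nabla y|^2$. Restricting the integral on the left to $F$ bounds $\vartheta^{1/3}|\bar y|^2$, which gives (i). For (ii), use H\"older's inequality for $\int_F|y-\bar y|^2$ and the bound $|\bar y|^2\le2\fint_{B\setminus F}(|y|^2+|y-\bar y|^2)$.
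\end{proof}

\section{Existence of Weak Solutions}

The chemical potential is not controlled in the pure phases. As in \cite{EG96,ADG13,GKS25}, the flux $\bJ$ therefore becomes an unknown. We write $w$ for $-\di\xi$, so that formally
\[
 \bJ=-\beta(\nabla\p)\big(m(\p)\nabla w+(m\Psi'')(\p)\nabla\p\big).
\]

\subsection{Assumptions and Existence Theorem}

\begin{assumption}\label{ass}
 Let $\Omega\subset\R^d$, $d=2,3$, be a bounded Lipschitz domain, $0<T<\infty$, and let $A$ be an anisotropy. With constants $c_0,C_0>0$ we require:
 \begin{enumerate}
 \item $m=m_0^n$ with $1\le n<\frac52$. We put $a=\frac23(n-1)\in[0,1)$.
 \item $\Psi=\Psi_0+\theta G$ with $\Psi_0\in C^2([-1,1])$ and $\theta\ge0$.
 \item $\sigma\colon\partial\Omega\times[-1,1]\to\R$ is bounded, measurable in $x$ and $C^1$ in $s$, with $|\sigma'(x,s)|\le C_0m_0(s)$.
 \item $\beta\colon\R^d\to[c_0,C_0]$, and one of the following holds:
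 \begin{enumerate}
  \item[(a)] $\beta$ is constant;
  \item[(b)] $\beta$ is continuous and $A$ is strictly convex;
  \item[(c)] $\beta$ is continuous on $\R^d\setminus\{0\}$, $A$ is elliptic, $n\le2$ and $\theta=0$.
 \end{enumerate}
 \end{enumerate}
\end{assumption}

Crystalline energies fall under (a). The model of \cite{GKNZ23} with an elliptic anisotropy falls under (c). There $n=2$, $\Psi(s)=\frac12(1-s^2)^2$, and $\sigma$ is a multiple of $1_{\Gamma_w}(x)(3s-s^3)$ with the substrate $\Gamma_w\subset\partial\Omega$. Its obstacle variant corresponds to $n=1$ and $\Psi(s)=\frac12(1-s^2)$. As in the deep quench limit of \cite{EG96}, the multiplier for $|\p|\le1$ does not enter the flux. Note that $m\Psi''$ extends continuously to $[-1,1]$. From now on we abbreviate $\sigma'(\p)=\sigma'(x,\p)$.

\begin{definition}\label{def}
 Let $\p_0\in H^1(\Omega)$ with $|\p_0|\le1$. Consider $(\p,\xi,w,\bJ)$ with
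 \begin{align*}
  &\p\in BC_w([0,T];H^1(\Omega))\cap H^1(0,T;H^1(\Omega)'),\quad|\p|\le1,\quad\p(0)=\p_0,\\
  &\xi\in L^\infty(0,T;L^2(\Omega)^d),\quad\xi\in\partial A(\nabla\p)\text{ a.e.},\qquad\bJ\in L^2(Q_T)^d .
 \end{align*}
 Let $w$ be measurable and zero outside $U=\{(x,t)\in Q_T:|\p(x,t)|<1\}$, let $\omega(\p)w\in L^1(Q_T)$ for all $\omega\in C^1_0((-1,1))$, and let
 \begin{equation}\label{W0}
  \int_U\varrho^2\big(m_0(\p)^aw^2+m_0(\p)^{a-2}|\nabla\p|^4\big)<\infty .
 \end{equation}
 We call $(\p,\xi,w,\bJ)$ a weak solution of \eqref{system} if
 \begin{equation}\label{W1}
  \langle\partial_t\p,\zeta\rangle=\int_\Omega\bJ\cdot\nabla\zeta
 \end{equation}
 for a.e.\ $t$ and all $\zeta\in H^1(\Omega)$, if
 \begin{equation}\label{W2}
  \int_{Q_T}\frac{\bJ\cdot\boldsymbol\eta}{\beta(\nabla\p)}
  =\int_{Q_T}\big(w\di(m(\p)\boldsymbol\eta)-(m\Psi'')(\p)\nabla\p\cdot\boldsymbol\eta\big)
 \end{equation}
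 for all $\boldsymbol\eta\in C_0^\infty(Q_T)^d$, and if
 \begin{align}
  \int_{Q_T}\xi\cdot\nabla(\omega(\p)\zeta)+\int_{S_T}\sigma'(\p)\omega(\p)\zeta&=\int_{Q_T}w\,\omega(\p)\zeta,\label{W3}\\
  \lim_{s\searrow0}\int_{Q_T}\xi\cdot\nabla\big((1-\varrho/s)_+\zeta\big)+\int_{S_T}\sigma'(\p)\zeta&=0\label{W4}
 \end{align}
 for all $\omega\in C^1_0((-1,1))$ and $\zeta\in C^1(\overline{Q_T})$.
\end{definition}

\begin{remark}
 The integrals in \eqref{W2} exist by \eqref{W0}, because $n-1\ge a/2$. Identity \eqref{W3} says that $w=-\di\xi$ and $\xi\cdot\bn=-\sigma'(\p)$ where $|\p|<1$. The limit in \eqref{W4} is the normal trace of $\xi$, so the wetting condition holds on the whole boundary. Since $a<1$, condition \eqref{W0} excludes profiles which reach $\pm1$ with non-zero slope along an interior hypersurface.
\end{remark}

\begin{theorem}\label{main}
 Under Assumption \ref{ass}, problem \eqref{system} has a weak solution for every $\p_0\in H^1(\Omega)$ with $|\p_0|\le1$. It satisfies $\omega(\p)w\in L^{12/11}(Q_T)$ for all $\omega\in C_0^1((-1,1))$. Furthermore, $\bJ=\sqrt{m(\p)\beta(\nabla\p)}\,\widehat\bJ$ with $\widehat\bJ\in L^2(Q_T)^d$, and
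 \begin{equation}\label{EI}
  E(\p(t))+\int_s^t\!\!\int_\Omega|\widehat\bJ|^2\le E(\p(s))
 \end{equation}
 holds for $s=0$ and a.e.\ $s\in(0,T)$, and for all $t\in[s,T]$.
\end{theorem}

If $\fint_\Omega\p_0=\pm1$, then $\p\equiv\pm1$ with $\xi=\bJ=0$ and $w=0$ is such a solution. In the proof we may thus suppose that $|\fint_\Omega\p_0|<1$.

\subsection{Approximation and Uniform Estimates}

For $0<\e<1$ we take $A_\e$ from Section 2 and set
\[
 M(s)=m_0(s)+\e,\qquad\theta_\e=\theta+\e,\qquad\Psi_\e=\Psi_0+\theta_\e G .
\]
In the cases (a) and (b) let $\beta_\e=\beta$. In case (c) let $\beta_\e(p)=c_0+\min\{1,|p|/\e\}(\beta(p)-c_0)$. We replace $A,m,\beta,\Psi$ by $A_\e,M^n,\beta_\e,\Psi_\e$ and denote the resulting energy by $E_\e$. In this subsection the index $\e$ of the unknowns is omitted.

The next lemma is close to results in \cite{GKNZ23,GKW23}. We prove it because we need the logarithmic potential together with the wall energy, as well as the full dissipation in the energy inequality.

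\begin{lemma}\label{approx}
 There are $\p\in L^\infty(0,T;H^1(\Omega))\cap H^1(0,T;H^1(\Omega)')$ and $\mu\in L^2(0,T;H^1(\Omega))$ with $\p(0)=\p_0$, $|\p|<1$ a.e.\ and $G'(\p)\in L^2(Q_T)$ such that
 \[
  \xi=A_\e'(\nabla\p),\qquad w=\mu-\Psi_\e'(\p),\qquad\bJ=-M(\p)^n\beta_\e(\nabla\p)\nabla\mu
 \]
 satisfy \eqref{W1} and
 \begin{equation}\label{ell}
  \int_\Omega\xi\cdot\nabla\zeta+\int_{\partial\Omega}\sigma'(\p)\zeta=\int_\Omega w\zeta
 \end{equation}
 for a.e.\ $t$ and all $\zeta\in H^1(\Omega)$. For $s,t$ as in Theorem \ref{main} we have
 \begin{equation}\label{EIe}
  E_\e(\p(t))+\int_s^t\!\!\int_\Omega M(\p)^n\beta_\e(\nabla\p)|\nabla\mu|^2\le E_\e(\p(s)).
 \end{equation}
\end{lemma}

\begin{proof}
\emph{Time discretization.} Let $\mathcal K=\{\psi\in H^1(\Omega):|\psi|\le1\}$ and $\Phi(\psi)=\int_\Omega(A_\e(\nabla\psi)+\theta_\e G(\psi))$. Let $h>0$ be the step size and $\p^-\in\mathcal K$ the previous state. Put $k=M(\p^-)^n\beta_\e(\nabla\p^-)$. For $u$ of mean zero let $\|u\|_*^2=\int_\Omega k|\nabla y_u|^2$, where $y_u$ solves the weak Neumann problem $-\di(k\nabla y_u)=u$. As in \cite{DN91}, we replace the derivatives of the non-convex terms by difference quotients:
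\[
 F_1(x,s)=\int_0^1\Psi_0'(\p^-+z(s-\p^-))\,dz,\qquad F_2(x,s)=\int_0^1\sigma'(\p^-+z(s-\p^-))\,dz .
\]
By the direct method, the functional
\[
 \frac1{2h}\|\psi-\p^-\|_*^2+\Phi(\psi)+\int_\Omega\int_0^\psi F_1(x,s)\,ds+\int_{\partial\Omega}\int_0^\psi F_2(x,s)\,ds
\]
has a minimizer $\p$ among all $\psi\in\mathcal K$ with the same mean as $\p^-$. With $\mu=-y_{\p-\p^-}/h$ we get $(\p-\p^-)/h=\di(k\nabla\mu)$ and, for all such $\psi$,
\begin{equation}\label{VIh}
 \Phi(\psi)-\Phi(\p)\ge\int_\Omega(\mu-F_1(\cdot,\p))(\psi-\p)-\int_{\partial\Omega}F_2(\cdot,\p)(\psi-\p).
\end{equation}
Consider the infimum of the left side minus the right side over all $\psi\in\mathcal K$ with a prescribed mean. It is a finite convex function of that mean on $[-1,1]$, and so it has a subgradient at $\fint_\Omega\p_0$. After adding a constant to $\mu$, \eqref{VIh} therefore holds for all $\psi\in\mathcal K$.

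The choice $\psi=\pm1$ gives $|\fint_\Omega\mu|\le C(1+\|\nabla\mu\|_{L^2})$. The choice $\psi=\p^-$ gives $E_\e(\p)+h\int_\Omega k|\nabla\mu|^2\le E_\e(\p^-)$.

\emph{The limit $h\to0$.} Let $\p_h,\mu_h$ be the piecewise constant interpolants. We apply the compactness result of Section 2 to the piecewise affine interpolants. Along a subsequence, $\p_h$ and $\p_h(\cdot-h)$ then converge to some $\p$ in $L^2(\Omega)$ and in $L^2(\partial\Omega)$, uniformly in time. Moreover $\mu_h\rightharpoonup\mu$ in $L^2(0,T;H^1(\Omega))$.

Taking $\psi=\p(t)$ in \eqref{VIh} shows that $\limsup\int_{Q_T}A_\e(\nabla\p_h)\le\int_{Q_T}A_\e(\nabla\p)$. By strong convexity $\nabla\p_h\to\nabla\p$ in $L^2(Q_T)$, and the same follows for the shifted functions. Hence the coefficients $k$ converge a.e.\ along a subsequence, and we obtain \eqref{W1} and \eqref{EIe}. With $\tmu=\mu-\Psi_0'(\p)$ we also get
\begin{equation}\label{VI}
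 \int_0^T\big(\Phi(\psi)-\Phi(\p)\big)\ge\int_{Q_T}\tmu(\psi-\p)-\int_{S_T}\sigma'(\p)(\psi-\p)
\end{equation}
for all $\psi\in L^2(0,T;H^1(\Omega))$ with $|\psi|\le1$.

\emph{Proof of \eqref{ell}.} Let $b_j$ be the truncation of $G'$ at $\pm j$. For small $s>0$ the function $\psi=\p-sb_j(\p)$ is admissible in \eqref{VI}, and $A_\e(\nabla\psi)\le A_\e(\nabla\p)$, $G(\psi)\le G(\p)$. We divide by $s$ and use Fatou's lemma and the boundedness of $m_0G'$. This gives
\[
 \theta_\e\int_{Q_T}G'(\p)b_j(\p)\le\|\tmu\|_{L^2}\|b_j(\p)\|_{L^2}+C,
\]
where $G'(\pm1)=\pm\infty$. Thus $|\p|<1$ a.e., and $G'(\p)\in L^2(Q_T)$ because $b_j^2\le G'b_j$.

Now let $\zeta\in C^1(\overline{Q_T})$ and let $\psi$ be the truncation of $\p+s\zeta$ at $\pm1$. Then $A_\e(\nabla\psi)\le A_\e(\nabla\p+s\nabla\zeta)$. The quotients $(\psi-\p)/s$ are bounded and tend to $\zeta$ wherever $|\p|<1$. This is the case a.e.\ in $Q_T$ and on the part of $S_T$ where $\sigma'(\p)\ne0$. By \eqref{Gslope} we may divide \eqref{VI} by $s$ and let $s\searrow0$. Doing so for $\pm\zeta$ yields \eqref{ell} by density.
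\end{proof}

We now use the abbreviations
\[
 M=M(\p),\qquad S=\xi\cdot\nabla\p,\qquad\tmu=\mu-\Psi_0'(\p)=w+\theta_\e G'(\p),\qquad\fd=M^n|\nabla\tmu|^2 .
\]
All constants below are independent of $\e$. By \eqref{structure}, the quantities $S$, $|\xi|^2$ and $|\nabla\p|^2$ are comparable. From \eqref{EIe} we obtain
\begin{equation}\label{basic}
 \sup_{0\le t\le T}\int_\Omega S+\int_{Q_T}\big(\fd+|\bJ|^2\big)\le C .
\end{equation}
Following \cite{ADG13}, we approximate $w$ by $w_l=\tmu-\theta_\e G'(l\p)$ with $0<l<1$. For a.e.\ $t$ we have $w_l\in H^1(\Omega)$, $w_l\to w$ in $L^2(\Omega)$ as $l\nearrow1$, and
\begin{equation}\label{sign}
 \xi\cdot\nabla w_l\le\xi\cdot\nabla\tmu,\qquad m_0(\p)|\nabla w_l|\le M|\nabla\tmu|+C|\nabla\p| .
\end{equation}
The following local inequalities take the place of the entropy estimate.

\begin{lemma}\label{local}
 Let $\zeta$ be a cut-off function for a ball $B$ of radius $r$ with $2B\subset\Omega$. For a.e.\ $t$ the following holds.
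 \begin{enumerate}
 \item[(i)] Let $b=\frac3{10}$, and let $g=M^a$ or $g=\min\{M^a,KM^{-b}\}$ with $K>0$. Then, with $C$ independent of $K$,
 \[
  \int\zeta^4g\Big(w^2+\frac{S^2}{M^2}\Big)\le C\int\zeta^4\fd^{2/3}+\frac C{r^2}\int\zeta^2gS .
 \]
 \item[(ii)] If $A$ is elliptic, then
 \[
  \int\zeta^4\big(M|\nabla\xi|^2+S^2\big)\le C\int\zeta^4M|\xi||\nabla\tmu|+\frac C{r^2}\int\zeta^2S .
 \]
 \end{enumerate}
\end{lemma}

\begin{proof}
Since $w\in L^2(\Omega)$, we have $\p\in H^2_{\rm loc}\subset W^{1,6}_{\rm loc}$ and $\xi\in H^1_{\rm loc}$. This justifies the integrations by parts below. Where $\nabla\p\ne0$ we put $H=A_\e''(\nabla\p)$ and
\[
 X=\di\xi=-w,\quad Y=|H^{1/2}D^2\p\,H^{1/2}|,\quad N=\frac{\xi\cdot D^2\p\,\xi}S,\quad Z=\frac{M'(\p)}MS,
\]
with the Frobenius norm. On $\{\nabla\p=0\}$ we have $\nabla\xi=0$ a.e., and we set all four quantities equal to zero. From $\nabla\xi=HD^2\p$ and $\xi=H\nabla\p$ we get
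\[
 \sum_{i,j}\partial_j\xi_i\,\partial_i\xi_j=Y^2,\qquad\nabla\p\cdot(\xi\cdot\nabla)\xi=NS,\qquad\xi\cdot\nabla S=2NS .
\]
Moreover $|N|\le Y$, because $S=|H^{1/2}\nabla\p|^2$.

For (ii) we take $g=M$. In all cases $\nabla g=\alpha gM^{-1}M'(\p)\nabla\p$, where $\alpha=\alpha(x)\in\{a,-b\}$ in (i) and $\alpha=1$ in (ii). Let $\phi=\zeta^4$ and $\Pi=\int X\di(\phi g\xi)$. By \eqref{sign},
\begin{equation}\label{Pi}
 \Pi=\lim_{l\nearrow1}\int\phi g\,\xi\cdot\nabla w_l\le\int\phi g|\xi||\nabla\tmu| .
\end{equation}
On the other hand we have three identities:
\begin{align*}
 \Pi&=\int\phi g(X^2+\alpha XZ)+\int gX\,\xi\cdot\nabla\phi,\\
 \Pi&=\int\phi g(Y^2+\alpha NZ)-\int g\big((X+\alpha Z)\,\xi\cdot\nabla\phi+\xi\cdot D^2\phi\,\xi\big),\\
 0&=\int\phi g\Big(XZ+2NZ+(\alpha-1)Z^2-\frac{2S^2}M\Big)+\int gZ\,\xi\cdot\nabla\phi .
\end{align*}
The first is the product rule. For the second, use $\int\di\xi\di V=\sum_{i,j}\int\partial_j\xi_i\,\partial_iV_j$ with $V=\phi g\xi$, and integrate the term $g\nabla\phi\cdot(\xi\cdot\nabla)\xi$ by parts. The third is $\int\di(\phi gZ\xi)=0$, where we used $(M'/M)'=-2/M-(M'/M)^2$.

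We add these identities with the factors $\frac12$, $1$ and $-\frac12$. The result is
\begin{equation}\label{comb}
 \int\phi g\,\mathcal B\le\frac32\Pi+C\int g\Big((|X|+|Z|)\,|\xi|\frac{\zeta^3}r+S\frac{\zeta^2}{r^2}\Big),
\end{equation}
where
\[
 \mathcal B=Y^2-N^2+\Big(N-\frac{1-\alpha}2Z\Big)^2+\frac12\Big(X-\frac{1-\alpha}2Z\Big)^2+\frac{(1-\alpha)(1+3\alpha)}8Z^2+\frac{S^2}M .
\]
No bound on $A_\e''$ has been used so far.

ad (i): Here $-\frac13<-b\le\alpha\le a<1$. Since $M'(\p)^2+M\ge1$, it follows that $\mathcal B\ge c(X^2+S^2/M^2)$. Also $|Z|\le2S/M$. Finally, $g^{3/4}\le M^{(n-1)/2}$ implies
\[
 g|\xi||\nabla\tmu|\le C\big(gS^2/M^2\big)^{1/4}\fd^{1/2}.
\]
The claim now follows from \eqref{Pi}, \eqref{comb} and Young's inequality.

ad (ii): Here $g\mathcal B=M(Y^2+\frac12X^2)+S^2$ and $g|Z|\le2S$. As $A_\e=A$ is elliptic, $Y\ge c|\nabla\xi|$. We conclude in the same way.
\end{proof}

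To reach the boundary we fix, in addition to $b=\frac3{10}$, the exponents
\[
 q=\tfrac{12}{11},\qquad\kappa=\tfrac{10}9,\qquad\nu=\tfrac45,\qquad\delta=\tfrac4{55},
\]
and we write $q'=12$ for the exponent dual to $q$. They satisfy
\begin{equation}\label{exp}
 \delta=\nu(q-1)=1-\tfrac q2(2-b),\quad\kappa(1+\nu)=2,\quad\kappa\nu q<1,\quad n-1\le\nu(3-q).
\end{equation}
For $0<\lambda\le1$ we define a threshold and a corresponding cut-off by
\[
 \tau(x)=\lambda\varrho(x)^\kappa,\qquad\chi=\min\{1,(M/\tau-1)_+\}.
\]
Since $M\ge\e$, we have $\chi=1$ near $\partial\Omega$. Hence $\chi\in W^{1,6}(\Omega)$ for a.e.\ $t$, and multiplication by $\chi$ preserves $H^1(\Omega)$. By \eqref{exp},
\begin{equation}\label{tau}
 \tau/\varrho^2\le\tau^{-\nu}\in L^q(\Omega),\qquad\tau^{-\delta}\in L^{q'}(\Omega).
\end{equation}

\begin{lemma}\label{est}
 The approximate solutions satisfy
 \begin{align*}
  (i)&\quad\int_{Q_T}\varrho^2\big(M^aw^2+M^{a-2}S^2\big)\le C,\\
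  (ii)&\quad\int_{Q_T\cap\{M<2\tau\}}S\le C\lambda^{1/2},\\
  (iii)&\quad\int_{Q_T}\big(\chi^2|w|^q+|\xi|^q|\nabla\chi|^q\big)+\int_{Q_T\cap\{M<2\tau\}}\frac{|\xi|^q}{\varrho^q}\le C_\lambda .
 \end{align*}
 The constants do not depend on $\e$, and $C$ does not depend on $\lambda$.
\end{lemma}

\begin{proof}
ad (i): Apply Lemma \ref{local}(i) with $g=M^a$ on each Whitney ball, multiply by $r^2$, sum, and use \eqref{basic}.

ad (ii): By (i) and the Cauchy-Schwarz inequality, the integral is at most $C(\int_\Omega\tau^{2-a}\varrho^{-2})^{1/2}$. This gives the claim, since $2-a>1$ and $\kappa>1$.

ad (iii): We work at a fixed time and let constants depend on $\lambda$. Set
\[
 \mathcal D=\int_\Omega\fd,\quad
 \mathcal T=\int_{\{M<2\tau\}}\Big(\frac S\tau\Big)^q,\quad
 \mathcal F=\int_\Omega\frac{\chi^2S}{M^{1+\delta}},\quad
 \mathcal H=\int_\Omega\chi^2|w|^q .
\]
These are finite for a.e.\ $t$. The gradient of $\chi$ vanishes outside $\{M<2\tau\}$, and $|\nabla\chi|\le C(|\nabla\p|/\tau+1/\varrho)$. Together with $|\xi|/\varrho\le C(S/\tau+\tau/\varrho^2)$ and \eqref{tau} this yields
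\begin{equation}\label{R}
 \int_\Omega|\xi|^q|\nabla\chi|^q+\int_{\{M<2\tau\}}\frac{|\xi|^q}{\varrho^q}\le C(1+\mathcal T).
\end{equation}
We will show that
\begin{align}
 \mathcal T&\le C(1+\mathcal D+\mathcal F),\label{T}\\
 \mathcal H&\le C(1+\mathcal D+\mathcal F+\mathcal T),\label{H}\\
 \mathcal F&\le C(1+\mathcal H+\mathcal T)^{1/q}.\label{F}
\end{align}
As $q>1$, these inequalities imply $\mathcal H+\mathcal T\le C(1+\mathcal D)$. Then (iii) follows from \eqref{R} and \eqref{basic} by integration in time.

\emph{Proof of \eqref{T}.} Let $B$ be a Whitney ball of radius $r$. The number $\tau_B=\lambda r^\kappa$ is comparable to $\tau$ on $2B$. We apply Lemma \ref{local}(i) with
\[
 g=\min\{M^a,\tau_B^{a+b}M^{-b}\}
\]
and absorb the last term there by Young's inequality, which leaves $Cr^{-4}\int_{2B}gM^2$. Let $F=2B\cap\{M<2\tau\}$. On $F$ we have $g/M^2\ge c\tau_B^{a-2}$, and everywhere $gM^2\le\tau_B^{a+2}(M/\tau_B)^{2-b}$. Therefore
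\[
 \fint_B1_F\Big(\frac S\tau\Big)^2\le C\tau_B^{-a}\Big(\fint_{2B}\fd\Big)^{2/3}+C\frac{\tau_B^2}{r^4}\fint_{2B}\Big(\frac M{\tau_B}\Big)^{2-b}.
\]
Put $\vartheta=|F|/|2B|$ and $y=((M/\tau_B)^{(1-\delta)/2}-K_0)_+$, where the absolute constant $K_0$ is so large that $y=0$ on $F$. By \eqref{exp} we have $(M/\tau_B)^{2-b}\le C(1+y^{4/q})$. Since $4/q\le6$ and $1-q/2\ge1/3$, H\"older's inequality gives
\begin{equation}\label{ball}
 \fint_B1_F\Big(\frac S\tau\Big)^q\le C\tau_B^{-\frac{(n-1)q}3}\Big(\fint_{2B}\fd\Big)^{\frac q3}+C\Big(\frac{\tau_B}{r^2}\Big)^q\bigg(1+\vartheta^{\frac13}\Big(\fint_{2B}y^6\Big)^{\frac13}\bigg).
\end{equation}
By Young's inequality and $n-1\le\nu(3-q)$, the first term is at most $C\fint_{2B}\fd+C\tau_B^{-\nu q}$. For the second term we note that $\chi=1$ on $2B\setminus F$, so that Lemma \ref{poincare}(i) yields
\[
 \vartheta^{\frac13}\Big(\fint_{2B}y^6\Big)^{\frac13}\le Cr^2\tau_B^{\delta-1}\fint_{2B}\frac{\chi^2S}{M^{1+\delta}} .
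\]
By \eqref{exp},
\[
 (\tau_B/r^2)^qr^2\tau_B^{\delta-1}=(\tau_B^{1+\nu}/r^2)^{q-1}\le1,\qquad\tau_B/r^2\le\tau_B^{-\nu}.
\]
Thus \eqref{ball} becomes
\[
 \int_{B\cap\{M<2\tau\}}\Big(\frac S\tau\Big)^q\le C\int_{2B}\Big(\fd+\tau^{-\nu q}+\frac{\chi^2S}{M^{1+\delta}}\Big).
\]
Summation over the covering and \eqref{tau} give \eqref{T}.

\emph{Proof of \eqref{H}.} We test \eqref{ell} with $\chi^2f$, where
\[
 f=\operatorname{sgn}(w_l)\big(|w_l|^{q-1}-M^{-\delta}\big)_+ .
\]
This is a Lipschitz function of $(w_l,\p)$ which vanishes unless $|w_l|>M^{-\nu}$. Hence
\[
 |f|\le|w_l|^{q-1},\qquad|\nabla f-k\nabla w_l|\le CM^{-1-\delta}|\nabla\p|
\]
with a function $0\le k\le M^{\nu(2-q)}$. Since $2\nu(2-q)+\delta=\nu(3-q)\ge n-1$, we have $k^2\le CM^{n-1-\delta}$. Let $\mathcal H_l=\int_\Omega\chi^2|w_l|^q$. Using \eqref{sign}, \eqref{R} and $\chi^{q'}\le\chi^2$, we find
\begin{align*}
 \int_\Omega\xi\cdot\nabla(\chi^2f)&\le\int_\Omega\chi^2k|\xi||\nabla\tmu|+C\mathcal F+2\int_\Omega\chi|f||\xi||\nabla\chi|\\
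 &\le C(\mathcal D+\mathcal F)+C(1+\mathcal T)^{1/q}\mathcal H_l^{1/q'}.
\end{align*}
By \eqref{trace}, the boundary term is bounded by $C\|m_0(\p)\chi^2f\|_{W^{1,1}(\Omega)}$. To estimate this norm, we observe that $M|\nabla\chi|\le C(1+|\nabla\p|)$ and that, by \eqref{sign},
\[
 m_0(\p)|\nabla f|\le C\big(\fd^{1/2}+M^{-\delta}|\nabla\p|\big)\le C\big(1+\fd+M^{-1-\delta}S\big).
\]
In view of \eqref{basic}, the boundary term is thus at most $C(1+\mathcal D+\mathcal F+\mathcal H_l^{1/q'})$.

As $l\nearrow1$ we have $\mathcal H_l\to\mathcal H$ and
\[
 \int_\Omega\chi^2wf\to\int_\Omega\chi^2|w|\big(|w|^{q-1}-M^{-\delta}\big)_+\ge\mathcal H-C\mathcal H^{1/q}.
\]
Here we used \eqref{tau} and the fact that $M>\tau$ on $\{\chi>0\}$. Young's inequality now gives \eqref{H}.

\emph{Proof of \eqref{F}.} We test \eqref{ell} with $\chi^2\p M^{-\delta}$. We have
\[
 (sM(s)^{-\delta})'=(M(s)+2\delta s^2)M(s)^{-1-\delta}\ge2\delta M(s)^{-1-\delta},
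\]
and the boundary term is bounded because $|\sigma'(\p)|M^{-\delta}\le C$. Hence
\[
 2\delta\mathcal F\le C+\int_\Omega\big(\chi^2|w|+2|\xi||\nabla\chi|\big)\tau^{-\delta}.
\]
H\"older's inequality, \eqref{tau} and \eqref{R} give \eqref{F}.
\end{proof}

\subsection{Passing to the Limit}

We restore the index $\e$ and write $M_\e=m_0(\p_\e)+\e$. By \eqref{basic}, \eqref{W1} and Lemma \ref{est}(i), there is a sequence $\e\to0$ along which
\begin{align*}
 \p_\e&\to\p&&\text{in }C([0,T];L^2(\Omega)),\text{ in }C([0,T];L^2(\partial\Omega))\text{ and a.e.},\\
 \xi_\e&\overset*\rightharpoonup\xi&&\text{in }L^\infty(0,T;L^2(\Omega)^d),\\
 \bJ_\e&\rightharpoonup\bJ,\quad\bg_\e:=M_\e^{n/2}\nabla\mu_\e\rightharpoonup\bg&&\text{in }L^2(Q_T)^d,\\
 \varrho M_\e^{a/2}w_\e&\rightharpoonup\widetilde w&&\text{in }L^2(Q_T).
\end{align*}
Moreover $\p_\e(t)\rightharpoonup\p(t)$ in $H^1(\Omega)$ for every $t$. Thus $\p$ has the regularity and the initial value required in Definition \ref{def}, $|\p|\le1$, and \eqref{W1} holds.

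We set $w=\widetilde w/(\varrho\,m_0(\p)^{a/2})$ in $U$ and $w=0$ elsewhere. Let $\omega\in C_0^1((-1,1))$. If $\lambda$ is small, then $\chi_\e=1$ wherever $\omega(\p_\e)\ne0$. Lemma \ref{est}(iii) therefore gives
\begin{equation}\label{wconv}
 \omega(\p_\e)w_\e\rightharpoonup\omega(\p)w\quad\text{in }L^q(Q_T).
\end{equation}
To obtain \eqref{W0}, insert the factor $\omega(\p_\e)^4$ with $0\le\omega\le1$ in Lemma \ref{est}(i), use weak lower semicontinuity, and let $\omega\nearrow1$.

\medskip\noindent{\bf Convergence of the energy:}
We test \eqref{ell} with $\chi_\e^2(\p_\e-\p)$. Since $\p_\e\to\p$ in $L^{q'}(Q_T)$ and in $L^1(S_T)$, Lemma \ref{est}(iii) shows that $\int_{Q_T}\chi_\e^2\xi_\e\cdot\nabla(\p_\e-\p)\to0$. By Lemma \ref{est}(ii), the same integral with $1-\chi_\e^2$ in place of $\chi_\e^2$ is bounded in modulus by $C\lambda^{1/4}$. As $\lambda$ is arbitrary,
\[
 \int_{Q_T}\xi_\e\cdot\nabla(\p_\e-\p)\to0 .
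\]
The subgradient inequality for $A_\e$ now yields, for every $p\in L^2(Q_T)^d$,
\[
 \int_{Q_T}A(p)\ge\limsup_{\e\to0}\int_{Q_T}A(\nabla\p_\e)+\int_{Q_T}\xi\cdot(p-\nabla\p).
\]
By lower semicontinuity this gives $\xi\in\partial A(\nabla\p)$ a.e. With $p=\nabla\p$ it also gives
\begin{equation}\label{Bregman}
 0\le A(\nabla\p_\e)-A(\nabla\p)-\xi\cdot\nabla(\p_\e-\p)\to0\quad\text{in }L^1(Q_T).
\end{equation}

After passing to a further subsequence, \eqref{Bregman} has three consequences. First, $E_\e(\p_\e(s))\to E(\p(s))$ for a.e.\ $s$; for $s=0$ this is clear. Second,
\begin{equation}\label{Sconv}
 S_\e=2A_\e(\nabla\p_\e)\rightharpoonup2A(\nabla\p)=\xi\cdot\nabla\p=:S\quad\text{in }L^1(Q_T).
\end{equation}
Third, if $A$ is strictly convex, then $\nabla\p_\e\to\nabla\p$ a.e. In that case the convergence also holds in $L^2(Q_T)$, because the $S_\e$ are equi-integrable.

\medskip\noindent{\bf The wetting condition:}
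Identity \eqref{W3} follows by testing \eqref{ell} with $\omega(\p_\e)\zeta$ and using \eqref{wconv} and \eqref{Sconv}.

For \eqref{W4} we put $\psi_s=(1-\varrho/s)_+\zeta$, take $\lambda=1$ and test with $\chi_\e^2\psi_s$. As $\chi_\e=1$ on $\partial\Omega$,
\begin{multline*}
 \int_{Q_T}\xi_\e\cdot\nabla\psi_s+\int_{S_T}\sigma'(\p_\e)\zeta\\
 =\int_{Q_T}\big(\chi_\e^2w_\e\psi_s-2\chi_\e\psi_s\,\xi_\e\cdot\nabla\chi_\e+(1-\chi_\e^2)\,\xi_\e\cdot\nabla\psi_s\big).
\end{multline*}
The integrand on the right vanishes outside $\{\varrho<s\}$. Since $|\nabla\psi_s|\le C/\varrho$, Lemma \ref{est}(iii) bounds it in $L^q(Q_T)$ uniformly in $\e$ and $s$. The right side is therefore $O(s^{1/12})$. Letting first $\e\to0$ and then $s\to0$ proves \eqref{W4}.

\medskip\noindent{\bf The flux:}
For crystalline $A$ we do not know that $\nabla\p_\e$ converges strongly, so we avoid products of $w_\e$ and $\nabla\p_\e$ in the limit. Let $\omega_\e=\omega(\p_\e)$ and $y_\e=\omega_\e w_\e$. Then
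\[
 \nabla y_\e=\omega_\e\big(\nabla\mu_\e-\Psi_\e''(\p_\e)\nabla\p_\e\big)+w_\e\nabla\omega_\e
\]
is bounded in $L^{4/3}_{\rm loc}(Q_T)$ by \eqref{basic} and Lemma \ref{est}(i). It converges weakly to $\nabla y$, where $y=\omega(\p)w$. We can thus pass to the limit in the sense of distributions in
\[
 \omega_\e^2\big(\nabla\mu_\e-\Psi_\e''(\p_\e)\nabla\p_\e\big)=2\omega_\e\nabla y_\e-\nabla(\omega_\e y_\e).
\]
By the product rule, the result can be written as
\[
 \omega(\p)^2\big(m(\p)^{-1/2}\bg-\Psi''(\p)\nabla\p\big)=\nabla\big(\omega(\p)^2w\big)-w\nabla\big(\omega(\p)^2\big).
\]
We choose $\omega=\sqrt m\;\phi(jm_0)$, where $\phi$ is smooth, $\phi=0$ on $[0,1]$ and $\phi=1$ on $[2,\infty)$. Then $|(\omega^2)'|\le Cm_0^{n-1}$ uniformly in $j$. We let $j\to\infty$, using dominated convergence, \eqref{W0} and $\nabla\p=0$ a.e.\ outside $U$. This gives
\[
 \sqrt{m(\p)}\,\bg=\nabla(m(\p)w)-w\nabla m(\p)+(m\Psi'')(\p)\nabla\p .
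\]
Hence \eqref{W2} is equivalent to
\begin{equation}\label{J}
 \bJ=-\beta(\nabla\p)\sqrt{m(\p)}\,\bg .
\end{equation}

Recall that $\bJ_\e=-\beta_\e(\nabla\p_\e)M_\e^{n/2}\bg_\e$. In the cases (a) and (b) we have $\beta_\e(\nabla\p_\e)\to\beta(\nabla\p)$ a.e., and \eqref{J} follows. In case (c) this convergence holds a.e.\ on $\{\nabla\p\ne0\}$, while $M_\e\to0$ outside $U$. So \eqref{J} holds outside
\[
 U_0=U\cap\{\nabla\p=0\}.
\]
Lemma \ref{critical} below shows that $\bJ=\bg=0$ a.e.\ on $U_0$, which completes the proof of \eqref{J}.

Finally we put $\widehat\bJ=-1_U\sqrt{\beta(\nabla\p)}\,\bg$. On the set where it does not vanish, $\widehat\bJ$ is the weak limit of $-\sqrt{\beta_\e(\nabla\p_\e)}\,\bg_\e$. Thus \eqref{EI} follows from \eqref{EIe} by lower semicontinuity and the convergence of the energies at time $s$. Theorem \ref{main} is now proved, up to Lemma \ref{critical} in case (c).

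\subsection{The Flux on the Critical Set}

We show that the dissipation vanishes to high order at almost every point of $U_0$. The idea of combining a Caccioppoli inequality with the Sobolev inequality at density points of a zero set is known from elliptic equations, see de Figueiredo and Gossez \cite{FG92}.

\begin{lemma}\label{critical}
 In case (c) we have $\bJ=\bg=0$ a.e.\ on $U_0$.
\end{lemma}

\begin{proof}
Let $I_r=(t_0-r^4,t_0+r^4)$, $B_r=B_r(x_0)$ and $P_r=B_r\times I_r$. Lebesgue's differentiation theorem holds for these cylinders. It therefore suffices to consider a point $(x_0,t_0)\in U_0$ which is a density point of $U_0$ and a Lebesgue point of $\p$, $|\nabla\p|^2$, $|\bJ|^2$ and $|\bg|^2$.

Let $\p_*=\p(x_0,t_0)\in(-1,1)$. Constants may depend on the point, and $o(1)$ refers to $r\to0$. For small $r$ we define
\begin{gather*}
 \mathcal S(r)=r^{-4}\int_{P_r}S,\qquad\mathcal D(r)=\limsup_{\e\to0}\int_{P_r}\fd_\e,\\
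 \mathcal L(r)=\operatorname*{ess\,sup}_{t\in I_r}\int_{B_r}S+r^{-2}\int_{P_r}\big(S^2+|\nabla(m_0(\p)\xi)|^2\big).
\end{gather*}

\emph{Step 1.} We test \eqref{W1} with $\zeta^2(\p-\p_*)$, where $\zeta$ is a cut-off function for $B_r$. This shows that the oscillation of $\int\zeta^2(\p-\p_*)^2$ over $I_r$ is at most $C\int_{P_{2r}}|\bJ|(|\nabla\p|+r^{-1})\le Cr^{d+3}$. The mean of the same function over $I_r$ is $o(r^d)$. Hence
\begin{equation}\label{close}
 \sup_{t\in I_r}\fint_{B_r}|\p(t)-\p_*|^2=o(1).
\end{equation}

\emph{Step 2.} We claim that
\begin{equation}\label{Cacc}
 \mathcal L(r)+\mathcal D(r)\le C\mathcal S(2r)+o(1)\mathcal D(2r).
\end{equation}
Let $e[\psi]=A(\nabla\psi)+\e G(\psi)$ and $0\le\phi\in C_0^\infty(\Omega)$. The function $z=\phi\tmu_\e-\xi_\e\cdot\nabla\phi$ belongs to $L^2(0,T;H^1(\Omega))$. Convexity, \eqref{ell} and $\theta=0$ give
\[
 \int_\Omega\phi\big(e[\psi]-e[\p_\e(t)]\big)\ge\int_\Omega z(t)(\psi-\p_\e(t))
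\]
for a.e.\ $t$ and all $\psi\in H^1(\Omega)$ with $|\psi|\le1$. We take $\psi=\p_\e(t\pm h)$, divide by $h$ and let $h\searrow0$. In the sense of distributions we obtain
\[
 \frac d{dt}\int_\Omega\phi\,e[\p_\e]=\int_\Omega\bJ_\e\cdot\nabla\big(\phi\tmu_\e-\xi_\e\cdot\nabla\phi\big).
\]

Now let $\zeta$ be the product of a cut-off function for $B_r$ and a smooth function of time with values in $[0,1]$. The latter equals one on $I_r$, is supported in $I_{2r}$ and has derivative $O(r^{-4})$. We use the weight $\zeta^6$ and the bounds
\[
 \bJ_\e\cdot\nabla\tmu_\e\le-c\,\fd_\e+CS_\e,\quad|\bJ_\e|^2\le CM_\e^n(\fd_\e+S_\e),\quad|\tmu_\e|\le C|\nabla\xi_\e|+\e|G'(\p_\e)| .
\]
Young's inequality and $M_\e^n\le CM_\e$ lead to
\[
 \operatorname*{ess\,sup}_t\int_\Omega\zeta^6S_\e+\int_{Q_T}\zeta^6\fd_\e\le\frac C{r^4}\int_{P_{2r}}(S_\e+\e)+\frac C{r^2}\int_{Q_T}\zeta^4M_\e|\nabla\xi_\e|^2+CR_\e,
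\]
where $R_\e=r^{-2}\int_{P_{2r}}M_\e^n|\e G'(\p_\e)|^2$. Since $n\le2$, we have $M_\e|\nabla\tmu_\e|\le C\fd_\e^{1/2}$. For every $\eta>0$, Lemma \ref{local}(ii) thus gives
\[
 \frac1{r^2}\int_{Q_T}\zeta^4\big(M_\e|\nabla\xi_\e|^2+S_\e^2\big)\le\eta\int_{Q_T}\zeta^6\fd_\e+\frac{C_\eta}{r^4}\int_{P_{2r}}S_\e .
\]
We combine the last two inequalities, with $\eta$ small, and note that $|\nabla(M_\e\xi_\e)|^2\le C(M_\e|\nabla\xi_\e|^2+S_\e^2)$. By \eqref{Sconv} and lower semicontinuity, \eqref{Cacc} follows once we know that $\limsup_{\e\to0}R_\e\le o(1)\mathcal D(2r)$.

Let $F_\e(t)=\{x\in B_{2r}:m_0(\p_\e(x,t))<\e\}$. Outside this set $|\e G'(\p_\e)|\le C\e(1+|\ln\e|)$, which tends to zero. On $F_\e(t)$ we have
\[
 M_\e^n|\e G'(\p_\e)|^2\le C\e^n(\tmu_\e^2+w_\e^2).
\]
By Lemma \ref{est}(i), $\e^nw_\e^2\le\e^{n-a}M_\e^aw_\e^2\to0$ in $L^1(P_{2r})$. By \eqref{close} and the uniform convergence of $\p_\e$ in $L^2(\Omega)$,
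\[
 \limsup_{\e\to0}\sup_{t\in I_{2r}}|F_\e(t)|/|B_{2r}|=o(1).
\]
We apply Lemma \ref{poincare}(ii) to $y=\e^{n/2}\tmu_\e$ and $F=F_\e(t)$. Here $|\nabla y|^2\le\fd_\e$. Outside $F_\e(t)$ we have $y^2\le C\e^n(w_\e^2+1)$, and the integral of this over $P_{2r}$ tends to zero. This proves the bound for $R_\e$ and hence \eqref{Cacc}.

\emph{Step 3.} We claim that
\begin{equation}\label{gain}
 \mathcal S(r)\le o(1)\mathcal L(r).
\end{equation}
Since $(x_0,t_0)$ is a density point of $U_0$, we have $|B_r\cap\{\xi(t)\ne0\}|\le o(1)|B_r|$ for all $t\in I_r$ outside a set of measure $o(r^4)$. At these times we apply Lemma \ref{poincare}(ii) to $y=m_0(\p)\xi$. At the remaining times we use the supremum in $\mathcal L(r)$. With $m_*=m_0(\p_*)/2$ we get
\[
 \int_{P_r\cap\{m_0(\p)\ge m_*\}}S\le o(1)\,r^4\mathcal L(r).
\]
Next take a Lipschitz function of $m_0(\p)$ which equals one where $m_0(\p)\le m_*$ and zero where $m_0(\p)\ge\frac32m_*$. By \eqref{close} it vanishes on at least half of $B_r$ for every $t\in I_r$. Poincar\'e's inequality therefore yields
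\[
 |P_r\cap\{m_0(\p)<m_*\}|\le Cr^2\int_{P_r\cap\{m_0(\p)\ge m_*\}}S\le o(1)\,r^6\mathcal L(r).
\]
As $\int_{P_r}S^2\le r^2\mathcal L(r)$, the Cauchy-Schwarz inequality bounds the integral of $S$ over this set by $o(1)r^4\mathcal L(r)$ as well. This proves \eqref{gain}.

\emph{Step 4.} Using \eqref{Cacc} and \eqref{gain} at the radii $r$ and $2r$, we obtain
\[
 (\mathcal S+\mathcal D)(r)\le o(1)\,(\mathcal S+\mathcal D)(4r).
\]
For $r\le r_0$ the factor is less than $4^{-d-5}$. Hence $(\mathcal S+\mathcal D)(r)\le Cr^{d+5}$ along $r=4^{-j}r_0$. By weak lower semicontinuity,
\[
 \fint_{P_r}\big(|\bJ|^2+|\bg|^2\big)\le Cr^{-d-4}\big(\mathcal D(r)+r^4\mathcal S(r)\big)\to0
\]
along this sequence. Thus $\bJ$ and $\bg$ vanish at $(x_0,t_0)$.
\end{proof}

This completes the proof of Theorem \ref{main}. The lemma also shows that in case (c) the value assigned to $\beta(0)$ plays no role.

\end{document}
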